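# The graph density of random 0/1-polytopes for every number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaibel and Remshagen showed that the graph density of a random 0/1-polytope in $\mathbb R^d$ with $n$ vertices tends to 1 if $n\le(\sqrt2-\varepsilon)^d$, and to 0 if $n\ge(\sqrt2+\varepsilon)^d$. We determine the density up to a factor $1+o(1)$ for every $2\le n\le 2^d$, both in expectation and in probability. The transition has a Gaussian profile. Beyond it, the density falls in a staircase of sharp steps, and the typical number of edges is not monotone in $n$. For faces of any fixed dimension we determine the critical window and the exponential rate of decay.

## 1. Introduction

Let $Q=\{0,1\}^d$ and $N=2^d$. Let $X$ be a uniformly random $n$-subset of $Q$, where $2\le n\le N$, and put $p=n/N$. Write $f_j$ for the number of $j$-dimensional faces of $\operatorname{conv}X$. The graph density is $\Delta=f_1/\binom n2$.

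Throughout, $\log=\log_2$, $h$ is the binary entropy function, and $\Phi$ is the standard normal distribution function. The positive constants $c,C$ may change from line to line. Limits are taken as $d\to\infty$, with $n=n(d)$ arbitrary. We write $Y\simeq a$ if $\mathbb E|Y/a-1|\to0$. This implies both $\mathbb EY\sim a$ and $Y/a\to1$ in probability.

### Previous results

* Kaibel and Remshagen [KR] proved the threshold stated in the abstract.
* Babecki, Elling and Ferber [BEF] reproved it for independently sampled vertices. They showed that all degrees are $(1-o(1))n$ when $n\le(\sqrt2-\varepsilon)^d$. They also located the threshold for the graph to be complete, at about $2^{0.1705d}$ vertices.
* Guo and Tomon [GT] showed, in the same model, that the average degree is at most $d^{O(\log\log d+\log(1/p))}$. Their expansion theorem matches this, up to the constant in the exponent, for $d^{-0.05}<p<1/2-\varepsilon$. See also [CDLS].
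* Kaibel [K] extended the threshold to faces of each fixed dimension, again up to a factor $2^{\varepsilon d}$ in $n$.

To my knowledge, neither the behaviour inside these windows nor an asymptotic formula for $\Delta$ above the threshold was known.

### New results

Put $M_k=2^{k-1}-1$ and, with the convention $0^0=1$,
$$
g_k(p)=2(1-p)^{M_k}\sum_{\substack{0\le j\le k-2\\ j\equiv k\ (\mathrm{mod}\ 2)}}\binom{M_k}{j}p^j\;-\;(-1)^k(1-p)^{2M_k}. \tag{1}
$$
Let $R_r$ be the number of chambers of the *resonance arrangement* in $\mathbb R^r$, whose normals are the nonzero 0/1-vectors. Thus $R_0,R_1,R_2,R_3,\ldots=1,2,6,32,\ldots$

**Theorem 1.**

(a) If $p\le1-1/\ln d$, then
$$\Delta\simeq2^{-d}\sum_{k=1}^d\binom dk g_k(p).$$

(b) If $p\ge1-1/\ln d$, then
$$\Delta\simeq2^{-d}\sum_{k=1}^d\binom dk R_{k-1}(1-p)^{M_k}.$$

**Corollary 2 (critical window).** Uniformly in $2\le n\le2^d$,
$$
\mathbb E\Delta=\Phi\!\left(\frac{d+2\log d-2\log n}{\sqrt d}\right)+O(d^{-1/2}).
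$$
If $(2\log n-d)/\sqrt d\to t\in[-\infty,\infty]$, then $\Delta\to\Phi(-t)$ in probability.

The main theorem of [KR] is contained in the cases $t=\pm\infty$.

**Corollary 3 (staircase).** Fix $\gamma>0$ and put $n_k=k2^{d+1-k}$. If $\gamma d\le k\le d$ and $n=(1+x)n_k$ with $-1/3\le x\le1/2$, then
$$
\Delta\simeq2^{-d}\left[\sum_{i=1}^{k-1}\binom di+\Phi(-x\sqrt k)\binom dk\right].
$$

These ranges of $n$ overlap for consecutive $k$, because $n_k/n_{k+1}<2$. Suppose $k/d\to\beta\in(0,1/2)$. As $n$ grows from $(1-k^{-1/3})n_k$ to $(1+k^{-1/3})n_k$, the typical number of edges is multiplied by $\beta/(1-\beta)+o(1)$, which is less than 1.

**Corollary 4 (dense polytopes).** If $p$ is bounded away from 0 and 1, then with high probability the average degree is $d^{\log\log d+O(1)}$.

For higher faces, fix $s\ge2$ and let $\xi=h(\mathrm{Bin}(s,1/2)/s)$. Put $\tau=1-\mathbb E\xi$ and $\sigma^2=\operatorname{Var}\xi$. Kaibel's threshold for the density $\varphi=f_{s-1}/\binom ns$ is $n=2^{\tau d}$.

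**Theorem 5.**

(a) Uniformly in $s\le n\le2^d$,
$$\mathbb E\varphi=\Phi\!\left(\frac{\tau d-\log n}{\sigma\sqrt d}\right)+O\!\left(\frac{\log d}{\sqrt d}\right).$$

(b) If $(\log n)/d\to\alpha\in(\tau,1)$, then
$$\frac1d\log\mathbb E\varphi\to\inf_{\theta\ge0}\left\{\theta(1-\alpha)+\log\mathbb E2^{-\theta\xi}\right\}.$$

### Tools and credit

Besides standard probability estimates, we use three published results.

**(KKS)** [KKS, Theorem 1 and Corollary 4, extending Odlyzko's theorem.] There is an integer $L\ge2$ with the following property. Let $v_1,\dots,v_k$ be independent and uniform in $\{\pm1\}^k$. With probability $1-O(e^{-ck})$, they are linearly independent, and the only $\pm1$-vectors in $\operatorname{span}(v_1,\dots,v_{k-L})$ are $\pm v_1,\dots,\pm v_{k-L}$.

**(ST)** [ST] Given at most $m$ points in the real plane and $t\ge2$, there are $O(m^2/t^3+m/t)$ lines containing at least $t$ of them. By generic projection, this holds in every real projective space.

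**(WZ)** [Whitney and Zaslavsky; see St.] Let $S$ be a finite, linearly ordered set of nonzero, pairwise nonparallel vectors in $\mathbb R^r$. Let $\chi(S)$ be the number of chambers of the arrangement $\{y^\perp:y\in S\}$. A *broken circuit* is a minimal linearly dependent set with its least element removed. A subset of $S$ is *NBC* if it contains no broken circuit; such a set is linearly independent. If $w_j(S)$ counts the NBC $j$-subsets, then
$$\chi(S)=\sum_jw_j(S),\qquad\text{and}\qquad\sum_j(-1)^jw_j(S)=0\ \text{ if }S\ne\varnothing .$$

The reduction from edges to chambers comes from [KR], following Füredi. It gives an upper bound on the edge probability. We need a lower bound that matches it to within a factor $1+o(1)$ for every $p$.

Counting chambers through spans of random vectors goes back to Zuev's work on threshold functions, and averaging over orderings appears in [I]. The asymptotic number of threshold functions is given in the preprints [I] and [T]. Lemma 6 below is closely related to those results, and I do not claim that count as new. I prove the lemma directly from (KKS) and (ST). The entropy method of Section 6 refines that of [DFM] and [K].

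## 2. Almost all sets are NBC

Let $V=V_r=\{0,1\}^r\setminus\{0\}$.

**Lemma 6.** There is an ordering of $V_r$ for which a fraction at least $1-\epsilon_r$ of the $(r-1)$-subsets are NBC, where $\epsilon_r=O(r^{-c})$.

*Proof.* We may assume $r$ is large. Let $x_1,\dots,x_r$ be independent and uniform in $V$. Put
$$m=|V|,\qquad F_j=\operatorname{span}(x_1,\dots,x_j),\qquad W_j=|(V\cap F_j)\setminus F_{j-1}|.$$

**Step 1: transferring (KKS).** Apply (KKS) with $k=r+1$. By changing the signs of coordinates, we may take the first vector to be $\mathbf 1$. By changing the signs of the other vectors, we may take their last coordinates to be 1.

The linear map $v\mapsto((v_{r+1}-v_i)/2)_{i\le r}$ has kernel $\mathbb R\mathbf 1$. It sends the $\pm1$-vectors with last coordinate 1 bijectively onto $\{0,1\}^r$. Hence, for some $\eta=e^{-cr}$, with probability $1-O(\eta^2)$,
$$
x_1,\dots,x_r\text{ are linearly independent and }V\cap F_{r-L}=\{x_1,\dots,x_{r-L}\}. \tag{2}
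$$
Sampling from $V$ instead of $\{0,1\}^r$ only makes (2) more likely.

Since $\mathbb E|V\cap F_{r-1}|=m\,\mathbb P(x_r\in F_{r-1})$, Markov's inequality also gives
$$
\mathbb P(|V\cap F_{r-1}|>\eta m)=O(\eta). \tag{3}
$$

**Step 2: adding one vector.** We claim that for $1\le j\le r-2$, $A\ge1$ and $J\ge\max(2,A)$,
$$
\mathbb P(W_{j+1}>J^3)\le2\,\mathbb P(W_j>A)+O(A^2/J+A^2\eta). \tag{4}
$$

Map $V\setminus F_{j-1}$ to the projective space of $\mathbb R^r/F_{j-1}$. Call the images *points*, and let the *weight* of a point be its number of preimages. The total weight is at most $m$.

By (2), (3) and the symmetry between $x_j$ and $x_{j+1}$, the following holds outside an event of probability $2\mathbb P(W_j>A)+O(\eta)$. The vectors $x_j,x_{j+1}$ map to distinct points of weight at most $A$, and the line $\ell$ through them contains at most $\eta m$ points.

The total weight on $\ell$ is at least $W_{j+1}$. So fix $F_{j-1}$, and count the pairs $(x_j,x_{j+1})\in V^2$ as above for which $\ell$ has weight greater than $J^3$.

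* *Suppose $\ell$ has at least $J$ points.* Group these lines by their number of points, in ranges $[t,2t)$ with $t=2^iJ\le\eta m$. By (ST), the number of pairs is
$$\sum_tO\big(A^2t^2(m^2/t^3+m/t)\big)=O\big(A^2m^2(1/J+\eta)\big).$$
* *Suppose $\ell$ has fewer than $J$ points.* Then it contains a point $z$ of weight greater than $J^2\ge A$. There are at most $m/J^2$ such points, and none is the image of $x_j$. Thus $x_j$ and $z$ determine $\ell$, leaving at most $AJ$ choices for $x_{j+1}$. This gives at most $Am^2/J$ pairs.

Dividing by $m^2$ proves (4).

Now put $\delta=r^{-c}$, $A_0=1$ and $A_{i+1}=(A_i^2/\delta)^3$. Choose $c$ so small that $A_{L-1}\le\sqrt r$. Start from (2), and apply (4) with $A=A_i$ and $J=A_i^2/\delta$. We obtain $\mathbb P(W_{r-L+i}>A_i)=O(\delta)$ for $0\le i\le L-1$.

Consequently, with probability $1-O(\delta)$, a uniform $(r-1)$-subset $I$ of $V$ satisfies
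$$
I\text{ is linearly independent and }|(V\cap\operatorname{span}I)\setminus I|\le L\sqrt r. \tag{5}
$$

**Step 3: a random ordering.** Order $V$ uniformly at random, independently of $I$. Let $I'$ consist of the $r-L$ largest elements of $I$. This is a uniform $(r-L)$-subset of $V$. By (2), $V\cap\operatorname{span}I'=I'$ with probability $1-O(\eta^2)$.

Suppose that this equality and (5) hold, and that $I$ contains a broken circuit with removed element $y$. Then $y\in(V\cap\operatorname{span}I)\setminus I$. Since $y\notin\operatorname{span}I'$, the broken circuit contains an element of $I\setminus I'$, and $y$ precedes that element. So $y$ is among the $L-1$ smallest elements of $I\cup\{y\}$.

For given $I$ and $y$, this has probability $(L-1)/r$. By (5) and a union bound, $I$ fails to be NBC with probability $O(\delta+r^{-1/2})$. Some fixed ordering does at least as well. ∎

## 3. The probability that a given pair is an edge

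For $v,w\in Q$, let $Q(v,w)$ be the smallest subcube containing them. The polytope $\operatorname{conv}(X\cap Q(v,w))$ is a face of $\operatorname{conv}X$. Hence whether $vw$ is an edge depends only on $X\cap Q(v,w)$.

In $\{0,1\}^k$, keep $\mathbf 0$ and $\mathbf 1$, and keep every other point independently with probability $p$. Let $q_k(p)$ be the probability that $[\mathbf 0,\mathbf 1]$ is an edge of the convex hull. It is nonincreasing in $p$.

**Proposition 7.** For all $k\ge1$ and $0\le p\le1$, with $M=M_k$ and $\epsilon_0=0$,
$$
(1-\epsilon_{k-1})g_k\le q_k\le g_k\le1, \tag{6}
$$
$$
(1-p)^M\le q_k\le g_k\le2^{k^2}(1-p)^M, \tag{7}
$$
$$
p^{k-1}R_{k-1}(1-p)^M\le q_k\le R_{k-1}(1-p)^M. \tag{8}
$$
Moreover, $R_{k-1}\le2^{k^2}$.

*Proof.* The case $k=1$ is trivial, so let $r=k-1\ge1$. The diagonal is an edge if and only if some $a\perp\mathbf 1$ has $a\cdot y>0$ for every other kept point $y$.

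The other points form $M$ pairs $\{y,\mathbf 1-y\}$, and $a$ takes opposite values on the two members of a pair. Represent each pair by its member with last coordinate 0, and represent $a$ by its first $r$ coordinates. This identifies the set of pairs with $V_r$.

If both members of a pair are kept, the diagonal is not an edge. Otherwise, let $S\subseteq V_r$ be the set of pairs with one kept member. Exactly $\chi(S)$ of the $2^{|S|}$ choices of members give an edge. Each choice has probability $p^{|S|}(1-p)^{2M-|S|}$. Therefore
$$
q_k=(1-p)^M\,\mathbb E\chi(S_p), \tag{9}
$$
where $S_p$ contains each element of $V_r$ independently with probability $p$.

Let $\sum'$ denote summation over $0\le j\le r-1$ with $j\equiv r-1\pmod2$. Put $\kappa(0,r)=1$, and for $m\ge1$ put
$$\kappa(m,r)=2{\sum}'\binom mj=2\sum_{i<r}\binom{m-1}{i}\le\min(2^m,\,2m^{r-1}).$$
For nonempty $S$, (WZ) gives Schläfli's bound in the form
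$$
\chi(S)=2{\sum}'w_j(S)\le\kappa(|S|,r). \tag{10}
$$

Order $V_r$ as in Lemma 6. Subsets of NBC sets are NBC. So for every $j\le r-1$, a fraction at least $1-\epsilon_r$ of the $j$-subsets of $V_r$ are NBC. An NBC subset of $V_r$ that lies in $S$ is also NBC in $S$. Hence, for every $m$,
$$
(1-\epsilon_r)\kappa(m,r)\le\mathbb E\big[\chi(S_p)\ \big|\ |S_p|=m\big]\le\kappa(m,r). \tag{11}
$$

We have $\mathbb E\binom{|S_p|}{j}=\binom Mjp^j$. At $m=0$, the expression $2\sum'\binom mj$ equals $1+(-1)^k$ rather than 1. Comparing with (1) gives
$$g_k=(1-p)^M\,\mathbb E\kappa(|S_p|,r).$$

Now (6) follows from (9), (11) and $\mathbb E2^{|S_p|}=(1+p)^M$. The inequalities $1\le\chi(S)\le\kappa(|S|,r)\le2^{k^2}$ give (7) and the bound on $R_{k-1}$. Finally, $\chi(S_p)\le R_r$, and each of the $R_r$ NBC subsets of $V_r$ lies in $S_p$ with probability at least $p^r$. This gives (8). ∎

## 4. Counting all pairs

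Put
$$T=\sum_{k=1}^d\binom dkq_k(p).$$

**Proposition 8.** Uniformly in $2\le n\le N$, we have $\mathbb E\,|N\Delta/T-1|=O(e^{-cd})$.

*Proof.* First suppose $n\le2^{0.4d}$. All but an $O(e^{-cd})$ fraction of pairs in $Q$ have Hamming distance $k\le0.55d$. Given that such a pair is present, its subcube contains another chosen point with probability at most $p2^k\le2^{-0.05d}$. This holds both for $X$ and for independent sampling. So $\mathbb E\Delta$ and $T/N$ are both $1-O(e^{-cd})$. Since $\Delta\le1$, the claim follows.

Now suppose $n>2^{0.4d}$ and $d$ is large. Put
$$
k_0=\max(1,\lfloor\log(1/p)\rfloor),\quad K=k_0+\lceil4\log d\rceil,\quad B=\sum_{k=1}^K\binom dk,\quad\mu=\tfrac12p^2NT .
$$
Then $k_0\le0.6d$, $K\le2d/3$ and $\frac12\le p2^{k_0}\le2$. By (7),
$$
q_k\ge\tfrac12\quad(k\le k_0),\qquad q_k\le2^{d^2}e^{-d^4/4}\le e^{-d^3}\quad(K<k\le d). \tag{12}
$$
Using $\binom d{k+1}\le d\binom dk$ and $\binom dk\ge2^{\min(k,d-k)}$, we deduce
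$$
B\le d^{O(\log d)}\,T,\qquad\mu\ge\tfrac1{16}\,2^{d-2k_0}\binom d{k_0}\ge\tfrac1{16}\,2^{d/8}. \tag{13}
$$

Let $X'$ contain each point of $Q$ independently with probability $p$. Its convex hull has $\mu$ edges in expectation. Call a pair *short* if its distance is at most $K$. For $Y\subseteq Q$, let $Z(Y)$ count the short edges of $\operatorname{conv}Y$.

**Long edges.** By (12), $\operatorname{conv}X'$ has at most $N^2e^{-d^3}$ long edges in expectation. Since $n$ is a mode of $|X'|$, we have $\mathbb P(|X'|=n)\ge1/(N+1)$. So the expected number of long edges is $o(1)$ in both models.

**Variance of $Z(X')$.** The edge indicators of pairs with disjoint subcubes are independent. The diagonal terms contribute at most $\mu$ to the variance. Pairs sharing exactly one endpoint contribute at most $p^3NB^2$.

For the remaining terms, describe two short pairs by endpoints $v,v'$ and sets $D,D'$ of flipped coordinates. Their subcubes meet only if $v$ and $v'$ agree outside $D\cup D'$. For uniform $v'$, this has probability $2^{-|D^c\cap D'^c|}$.

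Fix $D$ and $|D'|$, and choose $D'$ uniformly. Then $|D^c\cap D'^c|$ is hypergeometric with mean at least $d/9$. By Hoeffding's inequality, the subcubes meet with probability $O(e^{-cd})$. So these terms contribute $O(p^4N^2B^2e^{-cd})$. By (13),
$$
\frac{\operatorname{Var}Z(X')}{\mu^2}\le\frac1\mu+O\!\left(\frac{B^2}{T^2}\Big(\frac1n+e^{-cd}\Big)\right)=O(e^{-cd}).
$$

**Passing from $X'$ to $X$.** Order $Q$ uniformly at random. Let $X$ be the first $n$ points and $X'$ the first $n'$ points, where $n'\sim\mathrm{Bin}(N,p)$ is independent of the order. Put $u=|n'-n|$ and $n^+=\max(n,n')\le n+u$.

Suppose a short pair is an edge in exactly one of the two models. Then both endpoints lie in the larger set, and the pair's subcube meets $X\triangle X'$. The meeting point is either an endpoint or one of at most $2^K$ other points. Given $n'$, this has probability at most
$$2\cdot\frac uN\cdot\frac{n^+}N+2^K\cdot\frac uN\Big(\frac{n^+}N\Big)^2 .$$
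We have $\mathbb Eu^j=O(n^{j/2})$ for $j\le3$, and $p2^K=O(d^4)$. Summing over short pairs gives
$$\mathbb E|Z(X)-Z(X')|=O(NBp^2d^4n^{-1/2})=O(\mu e^{-cd}).$$

Together, the three estimates give $\mathbb E|f_1-\mu|=O(\mu e^{-cd})$. Finally, $\mu/\binom n2=(1+O(1/n))\,T/N$. ∎

## 5. Proofs of Theorem 1 and the corollaries

### Proof of Theorem 1

By Proposition 8, it suffices to estimate $T$.

(a) Let $G=\sum_{k=1}^d\binom dkg_k$, and fix an integer $a$. By (6),
$$0\le G-T\le ad^a+G\sup_{r\ge a}\epsilon_r .$$
By (7), $G\ge\binom d{a+1}(\ln d)^{-2^a}$, so $ad^a=o(G)$. Letting first $d\to\infty$ and then $a\to\infty$ gives $T\sim G$.

(b) For $k\le\sqrt{\ln d}$ we have $p^{k-1}=1-o(1)$. So (8) gives $q_k=(1-o(1))R_{k-1}(1-p)^{M_k}$, uniformly in these $k$.

For $k>\sqrt{\ln d}$ we have $\binom dk\le e^{k^3}$ and $1-p\le\frac12$. These terms contribute at most
$$\sum_{k>\sqrt{\ln d}}e^{k^3}2^{k^2-M_k}=o(1)$$
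to either sum. Both sums are at least $d$, because of the term $k=1$. ∎

### Proof of Corollary 3

Let $U_i\sim\mathrm{Bin}(M_i,p/(1+p))$. Then
$$\mathbb E(-1)^{U_i}=\Big(\frac{1-p}{1+p}\Big)^{M_i}\le\mathbb P(U_i=0).$$
Formula (1) can therefore be written as
$$
\begin{aligned}
g_i&=(1-p^2)^{M_i}\big[2\,\mathbb P(U_i\in\{i-2,i-4,\dots\})-(-1)^i\,\mathbb E(-1)^{U_i}\big]\\
&=(1-p^2)^{M_i}\big[1-2\,\mathbb P(U_i\in\{i,i+2,\dots\})\big].
\end{aligned}\tag{14}
$$
In particular,
$$
1-p^2M_i-2\,\mathbb P(U_i\ge i)\le g_i\le3\,\mathbb P(U_i<i). \tag{15}
$$
Here $p=(1+x)k2^{1-k}$ is exponentially small in $d$, and so is $p^2M_i$ for $i\le k$. There are three ranges of $i$.

*The range $i<k$.* We have $\mathbb EU_i\le\frac32k2^{i-k}\le\frac34k$. Bound $\mathbb P(U_i\ge i)$ by Chernoff's inequality if $i\ge0.9k$, and by Markov's inequality otherwise. Then (15) gives
$$
g_i=1-O(e^{-cd})\qquad(i<k). \tag{16}
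$$

*The range $i=k+j$ with $j\ge1$.* For large $d$ we have $\mathbb EU_i\ge0.65\,k2^j$ and $i\le0.8\,\mathbb EU_i$. Chernoff's inequality and (15) give $g_i\le3e^{-ck2^j}$. Hence
$$
\sum_{i>k}\binom dig_i\le3\binom d{k-1}\sum_{j\ge1}d^{j+1}e^{-ck2^j}=O(e^{-cd})\binom d{k-1}. \tag{17}
$$

*The term $i=k$.* The mean and variance of $U_k$ are both $(1+x)k+o(1)$. Its distribution is unimodal, with largest atom $O(k^{-1/2})$. So
$$2\,\mathbb P(U_k\in\{k,k+2,\dots\})=\mathbb P(U_k\ge k)+O(k^{-1/2}).$$
By (14) and the central limit theorem, uniformly in $x$,
$$g_k=\Phi\big(-x\sqrt{k/(1+x)}\big)+o(1)=\Phi(-x\sqrt k)+o(1).$$

Since $\binom dk\le\gamma^{-1}\binom d{k-1}$, the total error is $o\big(\sum_{i<k}\binom di\big)$. Theorem 1(a) completes the proof. ∎

### Proof of Corollary 2

By Proposition 8, $\mathbb E|\Delta-T/N|=O(e^{-cd})$. It therefore suffices to prove the formula for $T/N$.

First let $2^{d/3}\le n\le2^{2d/3}$. Choose $k$ as in Corollary 3, with $\gamma=1/4$. Then $k=d+\log d-\log n+O(1)$. We estimate the terms of $T/N$ as follows.

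* For $i\le k-3\log d$, (7) gives $1-q_i\le pM_i=O(d^{-2})$.
* For the $O(\log d)$ other indices $i<k$, (6) and (16) give $1-q_i=O(d^{-c})$. Each has weight $\binom di/N=O(d^{-1/2})$.
* By (6) and (17), the terms $i\ge k$ contribute $O(d^{-1/2})$.

Thus $T/N=\mathbb P(\mathrm{Bin}(d,\frac12)<k)+O(d^{-1/2})$, and the Berry–Esseen theorem gives the formula. It extends to the other values of $n$, because $T/N$ lies in $[0,1]$ and is nonincreasing in $n$. ∎

### Proof of Corollary 4

By Proposition 8, the average degree is $(n-1)\Delta\simeq pT$. Put $a=\frac12\log\frac1{1-p}$, which is bounded away from 0 and $\infty$. For $k\le2\log\log d$, (7) gives
$$\binom dkq_k=d^{\,k-a2^k/\log d+o(1)}.$$
The largest of these exponents is $\log\log d+O(1)$. For larger $k$ we have $\log d<2^{k/2}$, and (7) shows that the remaining terms sum to $o(1)$. ∎

## 6. Faces of higher dimension

Constants in this section may depend on $s$. For $z\in[0,1]^d$, put $H(z)=\sum_ih(z_i)$. For an $s$-set $S\subseteq Q$, let $b$ be its barycentre, and put
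$$H^*(S)=\max\{H(z):z\in\operatorname{aff}S\cap[0,1]^d\}.$$
Let $D$ be the set of coordinates on which $S$ is not constant, and let $Q(S)$ be the smallest subcube containing $S$. Put $\lambda=\log(1/p)=d-\log n$.

**Lemma 9.** Given $S\subseteq X$, the set $S$ is the vertex set of a face with probability at least $1-2^{H^*(S)-\lambda}$.

*Proof.* Let $z$ attain $H^*(S)$. Then $0<z_i<1$ for all $i\in D$. Otherwise, moving slightly towards $b$ would increase $H$, since $h$ has infinite slope at 0 and 1. Consider the affine function
$$\Lambda(y)=-\sum_{i\in D}\big(y_i\log z_i+(1-y_i)\log(1-z_i)\big).$$
In the coordinates of $D$, it has the same value and gradient as $H$ at $z$. By the optimality of $z$, it equals $H^*(S)$ on all of $\operatorname{aff}S$.

Since $\sum_{y\in Q(S)}2^{-\Lambda(y)}=1$, at most $2^{H^*(S)}$ points of $Q(S)$ satisfy $\Lambda(y)\le H^*(S)$. Each such point outside $S$ belongs to $X$ with conditional probability at most $p$. If none does, then $S$ is the vertex set of a face of $\operatorname{conv}(X\cap Q(S))$, and hence of $\operatorname{conv}X$. ∎

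**Lemma 10.** There is a constant $C$ such that the following holds for large $d$. Let $S$ be affinely independent, with $H(b)\ge\lambda+C\log d$. Given $S\subseteq X$, the set $S$ lies in an $(s-1)$-dimensional face with probability at most $e^{-d^2}$.

*Proof.* We first show that every closed halfspace containing $b$ contains at least $2^{H(b)}d^{-O(1)}$ points of $Q$.

Partition the coordinates into classes, where class $j$ consists of the $d_j$ coordinates with $b_i=j/s$. By inserting ones cyclically, build an $s\times d$ 0/1-matrix whose rows average to $b$, and in which every row has $\lfloor jd_j/s\rfloor$ or $\lceil jd_j/s\rceil$ ones in class $j$.

By Stirling's formula, the orbit of each row under permutations within classes has size at least $2^{H(b)}d^{-O(1)}$. After any such permutation the rows still average to $b$, so one of them lies in the halfspace. Hence the halfspace contains at least a $1/s$ fraction of some row's orbit. This proves the claim.

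If $S$ lies in an $(s-1)$-face, then some closed halfspace containing $b$ contains no point of $X\setminus\operatorname{aff}S$. The space $\operatorname{aff}S$ contains at most $2^{s-1}$ points of $Q$, because it projects injectively onto some $s-1$ coordinates. By (10), applied to the vectors $(y,1)$ with $y\in Q$, halfspaces cut out at most $\kappa(2^d,d+1)\le2^{d^2+1}$ subsets of $Q$.

The hypothesis and $H(b)\le d$ force $n\ge2s$. A union bound now shows that the probability is at most
$$2^{d^2+1}\exp\!\Big(-\frac p2\big(2^{H(b)}d^{-O(1)}-2^{s-1}\big)\Big).$$
This is at most $e^{-d^2}$ when $C$ is large. ∎

Write the points of $S$ as the rows of an $s\times d$ matrix. For $t\in\{0,1\}^s$, let $m_t$ be the number of columns equal to $t$, and let $|t|$ be the number of ones in $t$.

**Lemma 11.** Fix $\pi_0,\dots,\pi_s>0$. Suppose $|m_t-\pi_{|t|}d|\le\sqrt{d\ln d}$ for all $t$, and $d$ is large. Then $S$ is affinely independent and $H^*(S)\le H(b)+O(\log d)$.

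*Proof.* Each unit vector occurs as a column at least $cd$ times, so the rows are linearly independent.

Every point of $\operatorname{aff}S$ has the form $b+u$, where $u_i=\delta\cdot t$ on columns of type $t$, for some $\delta\in\mathbb R^s$ with coordinate sum 0. The unit columns give $\|u\|^2\ge cd\|\delta\|^2$. Since $\sum_{|t|=j}\delta\cdot t=0$ for every $j$,
$$\sum_{i\in D}h'(b_i)u_i=\sum_{0<|t|<s}(m_t-\pi_{|t|}d)\,h'(|t|/s)\,(\delta\cdot t)=O\big(\|\delta\|\sqrt{d\ln d}\big).$$
We have $h''\le-4$ on $(0,1)$. So whenever $b+u\in[0,1]^d$,
$$H(b+u)-H(b)\le O\big(\|\delta\|\sqrt{d\ln d}\big)-2cd\|\delta\|^2\le O(\log d).\qquad∎$$

### Proof of Theorem 5

Choose a uniform $s$-subset $S$ of $X$. Then $\mathbb E\varphi$ is at least the probability that $S$ is affinely independent and is the vertex set of a face. It is at most the probability that $S$ is affinely independent and lies in an $(s-1)$-face, because each such face is determined by any of its affine bases.

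The set $S$ is distributed as $s$ independent uniform points of $Q$, conditioned on being distinct. This conditioning event has probability $1-O(2^{-d})$. For independent points, the columns are independent and uniform in $\{0,1\}^s$, and $H(b)$ is a sum $\Sigma_d$ of $d$ independent copies of $\xi$. Lemma 10 gives
$$
\mathbb E\varphi\le(1+O(2^{-d}))\,\mathbb P(\Sigma_d\le\lambda+C\log d)+e^{-d^2}. \tag{18}
$$

(a) By Hoeffding's inequality, the hypothesis of Lemma 11 holds with all $\pi_j=2^{-s}$, except with probability $O(d^{-2})$. For large $C$, Lemmas 9 and 11 then give
$$\mathbb E\varphi\ge\mathbb P(\Sigma_d\le\lambda-C\log d)-O(1/d).$$
Apply the Berry–Esseen theorem here and in (18), using $\lambda-d\,\mathbb E\xi=\tau d-\log n$.

(b) Put $\psi(a)=\inf_{\theta\ge0}\{\theta a+\log\mathbb E2^{-\theta\xi}\}$. This function is concave. It is finite for $a>0$, because $\mathbb P(\xi=0)>0$, and hence continuous there. The exponential Markov inequality applied to (18) gives
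$$\limsup d^{-1}\log\mathbb E\varphi\le\psi(1-\alpha).$$

For the lower bound, fix $0<a<1-\alpha$. Since $0=\min\xi<a<\mathbb E\xi$, there is $\theta>0$ such that $h(|t|/s)$ has mean $a$ under the distribution
$$\pi_{|t|}=\frac{2^{-s}\,2^{-\theta h(|t|/s)}}{\mathbb E2^{-\theta\xi}}\qquad(t\in\{0,1\}^s).$$
Choose integers $m_t=\pi_{|t|}d+O(1)$ with sum $d$. By Stirling's formula, these column counts occur with probability
$$2^{\,d(\theta a+\log\mathbb E2^{-\theta\xi})+o(d)}\ge2^{\,d\psi(a)+o(d)}.$$
On this event, Lemma 11 shows that $S$ is affinely independent and that $H^*(S)\le ad+O(\log d)\le\lambda-1$. By Lemma 9, $S$ is then the vertex set of a face with probability at least $1/2$.

Thus $\liminf d^{-1}\log\mathbb E\varphi\ge\psi(a)$. Letting $a\uparrow1-\alpha$ completes the proof. ∎
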